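\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\Ec}{\mathcal E_{\tilde\chi}(X,\omega)}
\newcommand{\PSH}{\textup{PSH}(X,\omega)}

\title{The Mabuchi Geometry of Finite Energy Classes\\ via a One-Sided Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Darvas' theorem that the Orlicz--Finsler completions of the space of K\"ahler potentials are the finite energy classes, that weak geodesics minimize length, and that the distance is comparable to an explicit energy. The proof rests on three properties of one functional that does not depend on the weight. The completion and the comparison are obtained without a priori estimates for the geodesic equation.
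\end{abstract}

\section{Introduction and Main Results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 1$. In \cite{da1} Darvas put a family of Finsler metrics on its space of K\"ahler potentials. He computed their path length distances, identified the completions, and estimated the distances by concrete integrals. Our goal is to prove these three results, for all the weights he considers, by a short argument in Bedford--Taylor theory. We first state them, and then describe the proof and its relation to earlier work.

\subsection{Finsler Metrics and Their Completions}

We write $\omega_u=\omega+i\partial\bar\partial u$ and
$$\cH=\{u\in C^\infty(X):\omega_u>0\},\qquad \cH_0=\PSH\cap L^\infty(X).$$
For $u\in\PSH$, let $\mu_u=\omega_u^n/\int_X\omega^n$ be the normalized non-pluripolar Monge--Amp\`ere measure. Fix $p\geq1$ and a weight $\chi\in\mathcal W^+_p$. This means that $\chi:\mathbb R\to[0,\infty)$ is even and convex, with $\chi(0)=0$, $1\in\partial\chi(1)$, and $l\chi'(l)\leq p\chi(l)$ for $l>0$. Put
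$$\|f\|_u=\|f\|_{\chi,u}=\inf\Big\{r>0:\int_X\chi(f/r)\,d\mu_u\leq\chi(1)\Big\}.$$
A curve $t\mapsto v_t$ has length $l_\chi(v)=\int\|\dot v_t\|_{v_t}dt$, and $d_\chi(u_0,u_1)$ is the infimum of $l_\chi$ over smooth curves in $\cH$ from $u_0$ to $u_1$. Weak geodesics are recalled in Section 2.2.

\begin{maintheorem}\label{T1}
$(\cH,d_\chi)$ is a metric space. If $t\mapsto u_t$ is the weak geodesic joining $u_0,u_1\in\cH$, then $d_\chi(u_0,u_1)=\|\dot u_t\|_{\chi,u_t}$ for every $t\in[0,1]$.
\end{maintheorem}

The finite energy class of Guedj and Zeriahi \cite{gz1} attached to $\chi$ is
$$\Ec=\Big\{u\in\PSH:\ \mu_u(X)=1,\ \int_X\chi(u)\,d\mu_u<\infty\Big\}.$$

\begin{maintheorem}\label{T2}
Let $u_0^j,u_1^j\in\cH$ decrease to $u_0,u_1\in\Ec$, and let $t\mapsto u^j_t$ be the weak geodesic joining $u^j_0,u^j_1$. The limits
$$d_\chi(u_0,u_1):=\lim_jd_\chi(u_0^j,u_1^j),\qquad u_t:=\lim_ju_t^j\in\Ec$$
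exist and do not depend on the sequences chosen. The space $(\Ec,d_\chi)$ is the metric completion of $(\cH,d_\chi)$, and $t\mapsto u_t$ is a geodesic in it:
$$d_\chi(u_s,u_t)=|t-s|\,d_\chi(u_0,u_1),\qquad s,t\in[0,1].$$
\end{maintheorem}

\begin{maintheorem}\label{T3}
Let $I_\chi(u,v)=\|u-v\|_{\chi,u}+\|u-v\|_{\chi,v}$ and $C_n=2e^2(n+1)^2$. Then
$$d_\chi(u,v)\leq I_\chi(u,v)\leq C_n\,d_\chi(u,v),\qquad u,v\in\Ec.$$
\end{maintheorem}

These are Theorems 1--3 of \cite{da1}, except that the constant obtained there grows exponentially with $n$. We do not revisit the applications given in that paper.

\subsection{A Formula for the Distance}

Let $AM$ be the Aubin--Mabuchi energy, and let $P(u,v)$ be the largest $\omega$-psh function below $u$ and $v$. Our one tool is the \emph{one-sided distance}
\begin{equation}\label{Ddef}
D(u,v)=AM(u)-AM(P(u,v)),\qquad u,v\in\cH_0.
\end{equation}
It lies between the integrals of $(u-v)_+$ against $\mu_u$ and $\mu_v$, it satisfies the triangle inequality, and it is convex in $u$ along subgeodesics (Section 3).

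Every weight is a positive superposition of the functions $(|x|-\tau)_+$. We apply the same superposition to $D(u,v+\tau)+D(v,u+\tau)$ and obtain an explicit distance $\rho$ on $\cH_0$. For $\chi(l)=|l|^p/p$ with $p>1$, it is given by
$$\rho(u,v)^p=p(p-1)\int_0^\infty\big(D(u,v+\tau)+D(v,u+\tau)\big)\,\tau^{p-2}\,d\tau.$$
The properties of $D$ pass to $\rho$ by integration, and they force $\rho=d_\chi$ (Section 4). Completeness follows by estimating the two halves of $\rho$ separately (Section 5).

\subsection{Relation to Earlier Work}

The proof in \cite{da1}, its later exposition in \cite{da3}, and Lempert's extension to general Lagrangians \cite{l1} all follow Chen \cite{c}. They differentiate length along families of $\varepsilon$-geodesics, and so depend on his a priori estimates. In \cite{da1,da3} one also smooths the weight, and uses Laplacian bounds for $P(u,v)$ from \cite{dr} to prove a Pythagorean formula. From this formula one derives a contraction property of $P$, and then completeness through iterated envelopes.

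None of these steps occurs below, and we need no energy estimates for unbounded potentials from \cite{gz1}. Chen's regularity theorem is quoted once, to know that the derivative $\dot u_t$ in the statement of Theorem \ref{T1} exists and is continuous. The first assertion of Theorem \ref{T1}, and all of Theorems \ref{T2} and \ref{T3}, are independent of it.

The closest earlier work is that of Darvas, Di Nezza and Lu \cite{ddl}. They take the formula $d_1(u,v)=D(u,v)+D(v,u)$ of \cite{da1} as a definition, and prove by pluripotential theory that it gives a complete geodesic metric. They treat only the weight $|l|$, and do not recover the Finsler distance. Our Lemma \ref{triangle} is a one-sided, discrete form of their triangle inequality. The proof of Lemma \ref{convex} is that of Berman, Darvas and Lu \cite{bdl} for the convexity of $d_1$, and Proposition \ref{compare} adapts the midpoint argument of \cite[Section 5]{da1}.

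That one object governs all the distances $d_\chi$ is visible in Berndtsson's measures \cite{br2}, and is the point of Lempert's \emph{rise} \cite{l2}. The link between geodesics and the envelopes $P(u,v+\tau)$ comes from \cite{rwn,dr,da2}. The use of $C^1$ curves of bounded potentials is taken from \cite{l1}. What we add is the use of the translates of $D$ to define the distance for every weight, the direct identification of this distance with $d_\chi$, and the completeness argument.

\section{Preliminaries}

\subsection{Orlicz Norms}

The growth condition gives $\chi(2l)\leq2^p\chi(l)$, and in particular $\chi(1)>0$. Dividing $\chi$ by a positive constant changes neither the norms nor $\Ec$. \emph{From now on we replace the normalization $1\in\partial\chi(1)$ by $\chi(1)=1$.}

Write $|f|_\infty=\sup_X|f|$. If $\mu_u(X)=1$, then $\|\cdot\|_u$ is a norm, it increases with $|f|$, and $\int_X|f|\,d\mu_u\leq\|f\|_u\leq|f|_\infty$. Since $\chi(\lambda l)\leq\lambda\chi(l)$ for $0<\lambda\leq1$, for such $\lambda$ we have
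\begin{equation}\label{measures}
\mu_w\geq\lambda\mu_v\quad\Longrightarrow\quad\|f\|_w\geq\lambda\|f\|_v.
\end{equation}

Suppose $G:(0,\infty)\to[0,\infty]$ is such that $rG(r)$ is non-increasing, and call $g=\inf\{r:G(r)\leq1\}\in[0,\infty]$ its \emph{gauge}. Then $G(r)<1$ for $r>g$ and $G(r)>1$ for $r<g$. Hence pointwise convergence of such functions implies convergence of their gauges. As $\|f\|_u$ is the gauge of $r\mapsto\int_X\chi(f/r)\,d\mu_u$, we will pass from convergence of these integrals to convergence of norms without comment.

Let $\nu$ be the positive measure on $[0,\infty)$ for which $\nu([0,l])$ is the right derivative of $\chi$ at $l$. By Fubini's theorem we have the classical representation
\begin{equation}\label{hinge}
r\chi(x_+/r)=\int_{[0,\infty)}(x-r\tau)_+\,d\nu(\tau),\qquad x\in\mathbb R,\ r>0.
\end{equation}

\subsection{Pluripotential Theory and Weak Geodesics}

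We use the following standard facts. A general reference is \cite{gz2}.

\begin{itemize}
\item[(P1)] \emph{Approximation and compactness.} Every $u\in\PSH$ is a decreasing limit of elements of $\cH$ \cite{bk}. An $L^1$-bounded sequence in $\PSH$ is uniformly bounded above, and has a subsequence $u_j$ converging in $L^1$ and a.e.\ to some $u\in\PSH$. The usc regularizations $(\sup_{l\geq j}u_l)^*$ are then $\omega$-psh and decrease to $u$.

\item[(P2)] \emph{Convergence} \cite[Proposition 4.25, Theorem 4.26]{gz2}. Let $u_j,u\in\cH_0$ and quasi-continuous functions $f_j,f$ be uniformly bounded. If $u_j\to u$ and $f_j\to f$ in capacity, then $\int_Xf_j\,d\mu_{u_j}\to\int_Xf\,d\mu_u$. Elements of $\cH_0$ are quasi-continuous. So are continuous functions of finitely many of them, and uniform limits of these. Uniform convergence and decreasing convergence in $\cH_0$ both imply convergence in capacity.

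\item[(P3)] \emph{Locality and envelopes} \cite{bt1,bt2}. For $u,v\in\cH_0$, the measure $\mu_u$ has mass one and $\mu_{\max(u,v)}=\mu_u$ on $\{u>v\}$. If $f$ is continuous and $\phi$ is the largest $\omega$-psh function below $f$, then $\mu_\phi(\{\phi<f\})=0$.

\item[(P4)] \emph{Energy} \cite[Section 2.2]{begz}. The functional $AM:\cH_0\to\mathbb R$ is determined by $AM(0)=0$ and
$$\frac d{dt}AM(v+t(u-v))=\int_X(u-v)\,d\mu_{v+t(u-v)},\qquad t\in[0,1].$$
The right side is a non-increasing polynomial in $t$. Thus $AM$ is increasing, $AM(u+c)=AM(u)+c$ for constants $c$, and
$$\int_X(u-v)\,d\mu_u\leq AM(u)-AM(v)\leq\int_X(u-v)\,d\mu_v.$$

\item[(P5)] \emph{Geodesics.} By a \emph{subgeodesic} we mean a curve $[a,b]\ni t\mapsto v_t\in\cH_0$, continuous for $|\cdot|_\infty$, such that $v_{\textup{Re}\,z}(x)$ is psh with respect to the pullback of $\omega$ to $\{a<\textup{Re}\,z<b\}\times X$. Such a curve is convex in $t$. Given $u_0,u_1\in\cH_0$, there is a largest subgeodesic on $[0,1]$ with $v_0\leq u_0$ and $v_1\leq u_1$. This is the \emph{weak geodesic} $t\mapsto u_t$. It is the unique bounded solution of the homogeneous Monge--Amp\`ere equation with endpoints $u_0,u_1$, and $|u_t-u_s|_\infty\leq|t-s|\,|u_1-u_0|_\infty$ \cite[Section 2]{br1}. The function $t\mapsto AM(u_t)$ is affine \cite[Proposition 6.2]{bbgz}.

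\item[(P6)] \emph{Unbounded potentials} \cite{gz1}. For $u\in\PSH$ and $k\in\mathbb N$, put $u^{(k)}=\max(u,-k)$. By construction $\mu_u=\mu_{u^{(k)}}$ on $\{u>-k\}$, and $\mu_u$ does not charge pluripolar sets. If $\mu_u(X)=1$, the two measures therefore give the same mass to $\{u\leq-k\}$. In that case Dinew's domination principle holds: if $v\in\PSH$ and $v\leq u$ a.e.\ for $\mu_u$, then $v\leq u$ everywhere (\cite[Proposition 5.9]{bl}, see also \cite[Chapter 2]{da3}).
\end{itemize}

\section{The One-Sided Distance $D$}

All potentials in this section belong to $\cH_0$, and the weight plays no role. From \eqref{Ddef} we see that $D\geq0$, that $D(u,v)=0$ if $u\leq v$, and that
\begin{equation}\label{trivial}
D(u+c,v+c)=D(u,v),\qquad D(u,v)-D(v,u)=AM(u)-AM(v).
\end{equation}

\begin{lemma}\label{sandwich}
$\displaystyle\int_X(u-v)_+\,d\mu_u\leq D(u,v)\leq\int_X(u-v)_+\,d\mu_v.$
\end{lemma}

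\begin{proof}
Let $\phi=P(u,v)$. The first inequality follows from (P4), since $u-\phi\geq(u-v)_+$.

If $u_j,v_j\in\cH$ decrease to $u,v$, then $\phi_j=P(u_j,v_j)$ decreases to $\phi$. By (P3), $\int_X(\min(u_j,v_j)-\phi_j)\,d\mu_{\phi_j}=0$. By (P2) it follows that $\phi=\min(u,v)$ a.e.\ for $\mu_\phi$. Using (P4), and then locality on the set $\{\phi+\varepsilon>v\}\supset\{\phi=v\}$, we get
$$D(u,v)\leq\int_X(u-\phi)\,d\mu_\phi=\int_{\{\phi=v\}}(u-v)_+\,d\mu_\phi\leq\int_X(u-v)_+\,d\mu_{\max(\phi+\varepsilon,v)}$$
for $\varepsilon>0$. As $\varepsilon\to0$, $\max(\phi+\varepsilon,v)$ tends uniformly to $v$, and (P2) finishes the proof.
\end{proof}

\begin{lemma}\label{triangle}
$D(u,w)\leq D(u,v)+D(v,w)$.
\end{lemma}

\begin{proof}
Let $b=P(v,w)\leq v$. For $0\leq j\leq m$ put $b_j=b+\frac jm(v-b)$ and $\phi_j=P(u,b_j)$. Then $\phi_0\leq P(u,w)$, $\phi_m=P(u,v)$ and $\phi_j=P(\phi_{j+1},b_j)$. Since $\phi_{j+1}-b_j\leq(v-b)/m$, Lemma \ref{sandwich} gives
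\begin{align*}
D(u,w)-D(u,v)&\leq AM(\phi_m)-AM(\phi_0)\\
&=\sum_{j=0}^{m-1}D(\phi_{j+1},b_j)\leq\frac1m\sum_{j=0}^{m-1}\int_X(v-b)\,d\mu_{b_j}.
\end{align*}
By (P4), these Riemann sums tend to $AM(v)-AM(b)=D(v,w)$.
\end{proof}

It follows that $D$ increases in its first argument, decreases in its second, and is $1$-Lipschitz in each for $|\cdot|_\infty$.

\begin{lemma}\label{convex}
If $t\mapsto v_t$ is a subgeodesic, then $t\mapsto D(v_t,w)$ is convex.
\end{lemma}

\begin{proof}
After restricting and rescaling time, it suffices to compare with the chord over $[0,1]$. Let $u_t$ be the weak geodesic from $v_0$ to $v_1$, and $\phi_t$ the one from $P(v_0,w)$ to $P(v_1,w)$. By maximality $v_t\leq u_t$ and $\phi_t\leq u_t$. By convexity in $t$, $\phi_t\leq w$. Thus $\phi_t\leq P(u_t,w)$, and since $AM$ is affine along both geodesics,
\[D(v_t,w)\leq D(u_t,w)\leq AM(u_t)-AM(\phi_t)=(1-t)D(v_0,w)+tD(v_1,w).\qedhere\]
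\end{proof}

\begin{corollary}\label{linear}
Let $t\mapsto u_t$ be a weak geodesic, let $0\leq s<t\leq1$, and put $h=t-s$. For all $c\in\mathbb R$,
$$D(u_t,u_s+hc)=hD(u_1,u_0+c),\qquad D(u_s,u_t+hc)=hD(u_0,u_1+c).$$
\end{corollary}

\begin{proof}
The curves $u_t-ct$ and $u_{1-t}$ are weak geodesics too, so we only need the first identity with $c=0$. By Lemma \ref{convex}, \eqref{trivial} and (P5), $D(u_t,u_s)$ is convex in each of $t$ and $s$. It vanishes for $t=s$, hence
$$D(u_t,u_s)\leq\frac{t-s}{1-s}D(u_1,u_s)\leq(t-s)D(u_1,u_0).$$
Add this inequality over the intervals $[0,s]$, $[s,t]$ and $[t,1]$. By Lemma \ref{triangle}, none of the three can be strict.
\end{proof}

\section{The Metric Spaces $(\cH,d_\chi)$}

For $u,v\in\cH_0$ and $r>0$ we define
\begin{align*}
N_r(u,v)&=\int_{[0,\infty)}D(u,v+r\tau)\,d\nu(\tau),\\
\rho(u,v)&=\inf\{r>0:N_r(u,v)+N_r(v,u)\leq r\}.
\end{align*}
This imitates the definition of the Orlicz norm; see \cite{chi} for the abstract construction. The integrand is continuous and vanishes for large $\tau$. Also $N_r$ is non-increasing in $r$, so $\rho(u,v)$ is the gauge of $(N_r(u,v)+N_r(v,u))/r$. Applying Lemma \ref{sandwich} to $u$ and $v+r\tau$ and using \eqref{hinge}, we obtain
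\begin{equation}\label{Nsandwich}
\int_X\chi\Big(\frac{(u-v)_+}r\Big)d\mu_u\leq\frac{N_r(u,v)}r\leq\int_X\chi\Big(\frac{(u-v)_+}r\Big)d\mu_v.
\end{equation}

\begin{proposition}\label{rho}
The following hold for $u,v,w\in\cH_0$.
\begin{itemize}
\item[(i)] $\|(u-v)_+\|_u\leq\rho(u,v)\leq\|(u-v)_+\|_v+\|(v-u)_+\|_u$.
\item[(ii)] If $v\leq w$, then $\rho(u,w)\leq\rho(u,v)+\|(w-u)_+\|_u$.
\item[(iii)] $\rho(u,w)\leq\rho(u,v)+\rho(v,w)$.
\item[(iv)] Along a weak geodesic, $\rho(u_s,u_t)=|t-s|\rho(u_0,u_1)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $N_r(u,v)\leq r$ and $N_s(v,u)\leq s$, then $\rho(u,v)\leq r+s$ by monotonicity in the subscript. This remark and \eqref{Nsandwich} give (i). They also give (ii), because $N_r(u,w)\leq N_r(u,v)\leq r$ for $r>\rho(u,v)$, while $N_s(w,u)\leq s$ for $s>\|(w-u)_+\|_u$.

By Lemma \ref{triangle} and \eqref{trivial},
$$D(u,w+(r+s)\tau)\leq D(u,v+r\tau)+D(v,w+s\tau).$$
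Hence $N_{r+s}(u,w)\leq N_r(u,v)+N_s(v,w)$, and likewise $N_{r+s}(w,u)\leq N_s(w,v)+N_r(v,u)$. Adding these proves (iii). For (iv), put $c=r\tau$ in Corollary \ref{linear} and integrate against $\nu$.
\end{proof}

Next we prove the estimate of Theorem \ref{T3} for $\rho$ and bounded potentials.

\begin{proposition}\label{compare}
On $\cH_0$ we have $\rho\leq I_\chi\leq C_n\rho$.
\end{proposition}

\begin{proof}
The first inequality is contained in Proposition \ref{rho}(i). Put $\theta=1/(n+1)\leq1/2$ and $\kappa=\theta(1-\theta)^n\geq1/(e(n+1))$. For any $u,v\in\cH_0$, the potential $w=\theta u+(1-\theta)v$ satisfies $\mu_w\geq(1-\theta)^n\mu_v$. By \eqref{measures},
\begin{equation}\label{step}
\kappa\|u-v\|_v\leq\|w-v\|_w.
\end{equation}

Let $\phi=P(u,v)$ and $\psi=\theta u+(1-\theta)\phi$, so that $\phi\leq\psi\leq u$. For $c\geq0$ we have $P(u,\phi+c)=P(u,v+c)$. Therefore
$$D(\phi,\psi+c)=0,\qquad D(\psi,\phi+c)\leq D(u,\phi+c)=D(u,v+c),$$
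and so $\rho(\psi,\phi)\leq\rho(u,v)$. Now \eqref{step} for the pair $u,\phi$ and Proposition \ref{rho}(i) give
$$\kappa\|u-\phi\|_\phi\leq\|\psi-\phi\|_\psi\leq\rho(u,v).$$
By symmetry $\kappa\|v-\phi\|_\phi\leq\rho(u,v)$. Taking a convex combination, $\kappa\|w-\phi\|_\phi\leq\rho(u,v)$.

Finally, $|w-v|\leq\theta(u-\phi)+\theta(v-\phi)\leq w-\phi$. By \eqref{step} and Proposition \ref{rho}(i) for the pair $w\geq\phi$,
$$\kappa\|u-v\|_v\leq\|w-\phi\|_w\leq\|w-\phi\|_\phi\leq\kappa^{-1}\rho(u,v).$$
Exchanging $u$ and $v$ and adding, we get $I_\chi\leq2\kappa^{-2}\rho\leq C_n\rho$.
\end{proof}

We turn to the identification of $\rho$ with $d_\chi$. A curve in $\cH_0$ will be called $C^1$ if it is $C^1$ as a map into the Banach space of bounded functions with the norm $|\cdot|_\infty$. For such a curve each $\dot v_t$ is quasi-continuous. By (P2) the speed $\|\dot v_t\|_{v_t}$ is continuous in $t$, so $l_\chi(v)$ is defined.

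\begin{lemma}\label{speed}
If $[a,b]\ni t\mapsto v_t\in\cH_0$ is $C^1$, then for every $t\in[a,b]$
$$\lim_{h\to0}\frac{\rho(v_{t+h},v_t)}{|h|}=\|\dot v_t\|_{v_t}.$$
Consequently $\rho(v_a,v_b)\leq l_\chi(v)$.
\end{lemma}

\begin{proof}
As $h\to0$, we have $v_{t+h}\to v_t$ and $(v_{t+h}-v_t)/h\to\dot v_t$ uniformly. By \eqref{Nsandwich} and (P2), for each $r>0$,
$$\frac{N_{|h|r}(v_{t+h},v_t)+N_{|h|r}(v_t,v_{t+h})}{|h|r}\longrightarrow\int_X\chi(\dot v_t/r)\,d\mu_{v_t}.$$
Passing to gauges gives the limit. By Proposition \ref{rho}(i) and (iii), the function $t\mapsto\rho(v_a,v_t)$ is Lipschitz, and its derivative is then at most $\|\dot v_t\|_{v_t}$ wherever it exists. It remains to integrate.
\end{proof}

The next lemma shows that $C^1$ curves of bounded potentials may be used to bound $d_\chi$ from above.

\begin{lemma}\label{polygon}
If $u_0,u_1\in\cH$ and $[a,b]\ni t\mapsto v_t\in\cH_0$ is $C^1$, then
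$$d_\chi(u_0,u_1)\leq|u_0-v_a|_\infty+l_\chi(v)+|v_b-u_1|_\infty.$$
\end{lemma}

\begin{proof}
Every polygonal path in $\cH_0$ from $u_0$ to $u_1$ has length at least $d_\chi(u_0,u_1)$. This is clear if the vertices lie in $\cH$, since the path then has a smooth parametrization. In general, approximate the inner vertices by decreasing sequences from $\cH$. The lengths converge, by (P2) and bounded convergence.

Apply this to the polygon that goes from $u_0$ to $v_a$, interpolates $v$ linearly over a partition of $[a,b]$ into $m$ equal parts, and goes from $v_b$ to $u_1$. The outer edges have length at most $|u_0-v_a|_\infty$ and $|v_b-u_1|_\infty$. As $m\to\infty$, the interpolants and their one-sided $t$-derivatives converge uniformly to $v$ and $\dot v$. Their lengths tend to $l_\chi(v)$, again by (P2) and bounded convergence.
\end{proof}

\begin{theorem}\label{equal}
On $\cH$ we have $d_\chi=\rho$.
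\end{theorem}

\begin{proof}
Lemma \ref{speed} gives $\rho\leq d_\chi$. For the converse we mollify the weak geodesic $u_t$ joining $u_0,u_1\in\cH$ in the time variable. Let $A=|u_1-u_0|_\infty$, let $0<\delta<1/4$, and let $\eta$ be a smooth probability density supported in $(-1,1)$. Set
$$v_t=\int u_{t-\delta^2s}\,\eta(s)\,ds,\qquad t\in[\delta,1-\delta].$$
This curve is $C^1$, with $|v_t-u_t|_\infty\leq A\delta^2$ and $|\dot v_t|_\infty\leq A$. It is a subgeodesic, being a uniform limit of convex combinations of subgeodesics.

Fix $t\in[2\delta,1-2\delta]$ and $c\in\mathbb R$. The function $h\mapsto D(v_{t+h},v_t+hc)=D(v_{t+h}-hc,v_t)$ vanishes at $0$ and is convex by Lemma \ref{convex}. Using Lemma \ref{sandwich} with (P2), then this convexity, and then the Lipschitz property of $D$ with Corollary \ref{linear}, we find
\begin{align*}
\int_X(\dot v_t-c)_+\,d\mu_{v_t}&=\lim_{h\searrow0}\frac{D(v_{t+h},v_t+hc)}h\\
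&\leq\frac{D(v_{t+\delta},v_t+\delta c)}\delta\leq D(u_1,u_0+c)+2A\delta.
\end{align*}
Reversing time gives $\int_X(-\dot v_t-c)_+\,d\mu_{v_t}\leq D(u_0,u_1+c)+2A\delta$. Both integrals vanish for $c>A$.

Now fix $r>\rho(u_0,u_1)$. Add the two estimates with $c=r\tau$, and integrate against $\nu$ over $[0,A/r]$. By \eqref{hinge},
$$r\int_X\chi(\dot v_t/r)\,d\mu_{v_t}\leq N_r(u_1,u_0)+N_r(u_0,u_1)+4A\delta\,\nu([0,A/r]).$$
The first two terms on the right add up to less than $r$. For all small $\delta$ we thus have $\|\dot v_t\|_{v_t}\leq r$ on $[2\delta,1-2\delta]$. Lemma \ref{polygon} on this interval gives $d_\chi(u_0,u_1)\leq r+6A\delta$. Let $\delta\to0$, and then $r\searrow\rho(u_0,u_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $u_0\neq u_1$ lie in $\cH$, then $I_\chi(u_0,u_1)>0$. So $d_\chi=\rho$ is a metric on $\cH$ by Proposition \ref{compare}. By Chen's theorem \cite{c} (see also \cite{blo}), the weak geodesic joining $u_0,u_1\in\cH$ is a $C^1$ function on $[0,1]\times X$, hence a $C^1$ curve in $\cH_0$. Lemma \ref{speed} and Proposition \ref{rho}(iv) now give $\|\dot u_t\|_{u_t}=\rho(u_0,u_1)$ for all $t\in[0,1]$.
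\end{proof}

\section{The Metric Spaces $(\Ec,d_\chi)$}

We extend $\rho$ by means of the cutoffs $u^{(k)}=\max(u,-k)$. Since $\chi(2l)\leq2^p\chi(l)$, a potential $u$ of full mass lies in $\Ec$ as soon as $\chi(u/r)$ is $\mu_u$-integrable for one $r>0$. In that case $\chi((|u|+B)/r)$ is $\mu_u$-integrable for all $B\geq0$ and $r>0$.

\begin{lemma}\label{cutoff}
If $u,v\in\Ec$, then $\|u^{(k)}-v^{(k)}\|_{u^{(k)}}\to\|u-v\|_u$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
Fix $r>0$ and split $\int_X\chi((u^{(k)}-v^{(k)})/r)\,d\mu_{u^{(k)}}$ into two parts. On $\{u>-k\}$ the measure is $\mu_u$, and $|u^{(k)}-v^{(k)}|$ increases to $|u-v|$ outside a pluripolar set. So this part tends to $\int_X\chi((u-v)/r)\,d\mu_u$. On $\{u\leq-k\}$ we have $0\leq v^{(k)}-u^{(k)}\leq k+B$, where $B=\sup_Xv_+$. By (P6) this part is at most
\[\chi\Big(\frac{k+B}r\Big)\mu_u(\{u\leq-k\})\leq\int_{\{u\leq-k\}}\chi\Big(\frac{|u|+B}r\Big)d\mu_u\longrightarrow0.\qedhere\]
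\end{proof}

\begin{proposition}\label{extend}
The function $\rho$ extends to a metric on $\Ec$ with $\rho\leq I_\chi\leq C_n\rho$. If $w_j\in\cH_0$ decreases to $u\in\Ec$, then $\rho(w_j,u)\to0$.
\end{proposition}

\begin{proof}
Let $w_j$ and $u$ be as stated. For fixed $j$ and large $k$ we have $w_j=w_j^{(k)}\geq u^{(k)}$. By Proposition \ref{rho}(i) and Lemma \ref{cutoff},
\begin{equation}\label{tail}
\limsup_k\rho(w_j,u^{(k)})\leq\lim_k\|w_j^{(k)}-u^{(k)}\|_{u^{(k)}}=\|w_j-u\|_u.
\end{equation}
The right side tends to $0$ as $j\to\infty$, by dominated convergence. Hence $u^{(k)}$ is a Cauchy sequence, and $\rho(u,v):=\lim_k\rho(u^{(k)},v^{(k)})$ is a pseudometric on $\Ec$ extending $\rho$. Now \eqref{tail} says that $\rho(w_j,u)\to0$.

The estimates of Proposition \ref{compare} pass to the limit by Lemma \ref{cutoff}. If $\rho(u,v)=0$, they show that $u=v$ a.e.\ for both $\mu_u$ and $\mu_v$. Then $u=v$ by the domination principle.
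\end{proof}

\begin{lemma}\label{bounded}
If $w_j\in\cH_0$ is a decreasing sequence and $\sup_j\rho(0,w_j)<\infty$, then $u=\lim_jw_j$ lies in $\Ec$ and $\rho(w_j,u)\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{compare} there is $R$ with $\|w_j\|_{w_j}<R$ for all $j$. By (P6) and $|w_j^{(k)}|\leq|w_j|$,
$$\int_X\chi(w_j^{(k)}/R)\,d\mu_{w_j^{(k)}}=\int_X\chi(w_j^{(k)}/R)\,d\mu_{w_j}\leq1.$$
Letting $j\to\infty$ gives $\int_X\chi(u^{(k)}/R)\,d\mu_{u^{(k)}}\leq1$ for all $k$, by (P2). As $\chi(k/R)\to\infty$, this excludes $u\equiv-\infty$. By (P6) the inequality reads
$$\int_{\{u>-k\}}\chi(u/R)\,d\mu_u+\chi(k/R)\big(1-\mu_u(\{u>-k\})\big)\leq1.$$
Letting $k\to\infty$, we find $\mu_u(X)=1$ and $u\in\Ec$. Proposition \ref{extend} gives the convergence.
\end{proof}

\begin{theorem}\label{complete}
$(\Ec,\rho)$ is complete, and $\cH$ is dense in it.
\end{theorem}

\begin{proof}
Density follows from (P1) and Proposition \ref{extend}. It is therefore enough to show that a Cauchy sequence $u_j\in\cH$ has a convergent subsequence. We have $\int_X|u_j|\,d\mu_0\leq C_n\rho(0,u_j)$. By (P1) we may assume that $u_j$ is uniformly bounded above and converges a.e.\ to some $u\in\PSH$, and that $w_j=(\sup_{l\geq j}u_l)^*\in\cH_0$ decreases to $u$. Put $\varepsilon_i=\sup_{j\geq i}\rho(u_i,u_j)$.

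Since $u_j\leq w_j$, Proposition \ref{rho}(ii) gives
$$\rho(u_i,w_j)\leq\varepsilon_i+\|(w_j-u_i)_+\|_{u_i},\qquad j\geq i.$$
Fix $i$. The sequences $(w_j-u_i)_+$ and $(u_j-u_i)_+$ are uniformly bounded, and both converge to $(u-u_i)_+$ a.e.\ for the smooth measure $\mu_{u_i}$. By bounded convergence and Proposition \ref{compare},
$$\lim_j\|(w_j-u_i)_+\|_{u_i}=\lim_j\|(u_j-u_i)_+\|_{u_i}\leq C_n\varepsilon_i.$$
Thus $\limsup_j\rho(u_i,w_j)\leq(1+C_n)\varepsilon_i$. By Lemma \ref{bounded}, $u\in\Ec$ and $\rho(w_j,u)\to0$. We conclude that $\rho(u_i,u)\leq(1+C_n)\varepsilon_i\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Let $u_0^j,u_1^j\in\cH$ decrease to $u_0,u_1\in\Ec$. By Theorem \ref{equal} and Proposition \ref{extend}, $d_\chi(u_0^j,u_1^j)\to\rho(u_0,u_1)$. So the extension of $d_\chi$ is well defined and equals $\rho$. Proposition \ref{extend} then proves Theorem \ref{T3}, and Theorem \ref{complete} identifies the completion.

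By (P5) the weak geodesics $u_t^j$ decrease with $j$. By Proposition \ref{rho}(iv),
$$\rho(u_s^j,u_t^j)=|t-s|\,\rho(u_0^j,u_1^j).$$
Taking $s=0$ shows that $\rho(0,u_t^j)$ is bounded. By Lemma \ref{bounded}, $u_t=\lim_ju_t^j$ lies in $\Ec$ and $\rho(u_t^j,u_t)\to0$. Hence $\rho(u_s,u_t)=|t-s|\rho(u_0,u_1)$.

Finally, let $\tilde u^l_t$ come from other approximating sequences, and fix $j$ and $\varepsilon>0$. By Dini's theorem applied to $(\tilde u^l_t-u^j_t)_+$ for $t=0,1$, we have $\tilde u^l_t\leq u^j_t+\varepsilon$ at both endpoints when $l$ is large. By (P5) the same holds for all $t$. Thus $\lim_l\tilde u^l_t\leq u_t$, and by symmetry the two limits agree.
\end{proof}

\end{document}
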